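\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Singular vectors without a gap condition]
{Linear forms of singular vectors under Gaussian noise without a spectral gap condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an $m\times n$ matrix of arbitrary rank and let $\tilde A=A+X$, where $X$ has
independent $\mathcal N(0,\tau^2)$ entries. Let $u_k$ be the left singular vector of a simple
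singular value of $A$, let $\tilde u_k$ be its empirical counterpart, and put
$1+b_k=\E\ip{\tilde u_k}{u_k}^2$. Assuming only that $1+b_k$ is bounded away from zero, we prove
concentration bounds for the linear forms $\ip{\tilde u_k-\sqrt{1+b_k}\,u_k}{x}$. There is no
condition on the spectral gap, the rank or the ratio $m/n$, and there are no logarithmic factors.
Once a normalized gap exceeds a constant, the bounds give the exact order of the variance for every
$A$ and every $x$. We also find $b_k$ up to an error of the order of the fluctuations, locate the
threshold at which $\tilde u_k$ decorrelates from $u_k$, prove asymptotic normality, and remove the
bias using one observation. For off-diagonal bilinear forms of the empirical singular vectors we
obtain a sub-Gaussian inequality with no assumption on $A$ or $\tau$.
\end{abstract}
\maketitle

\section{Introduction and main results}

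Many spectral methods depend on individual coordinates, or other linear forms, of the singular
vectors of a matrix $A\in\R^{m\times n}$ observed in Gaussian noise of level $\tau$. Koltchinskii
and Xia \cite{KX} studied the concentration of such forms, at the scale $\tau/\bar g_k$, around a
multiple $\sqrt{1+b_k}$ of their true values. Here $\bar g_k$ is the spectral gap and $b_k$ is a
bias parameter. They assumed that $\bar g_k\gtrsim\tau\sqrt{m\vee n}$ and that $1+b_k$ is bounded
away from zero, and they estimated $b_k$ from two independent observations.

The gap condition has since been relaxed for matrices of small rank $r$. In the symmetric model,
Li, Cai, Poor and Chen \cite{LCPC} need $\bar g_k\gtrsim\tau\sqrt r\log n$, $r\lesssim n/\log^2n$,
and all nonzero eigenvalues of size at least a large multiple of $\tau\sqrt n$. They correct the
bias from one observation, and for bounded $r$ their bounds are optimal up to logarithms. Agterberg
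\cite{Ag} proves normal approximation if $\bar g_k\gg\tau r^{3/2}\log n$ and the nonzero
eigenvalues are of size $\gg\tau r\sqrt{n\log n}$. For rectangular matrices, Wang \cite{Wa} needs
$\bar g_k\gtrsim\tau r\sqrt{r+\log(m+n)}$. For arbitrary rank, Zhong \cite{Zh} bounds the
coordinates of the leading empirical eigenvector in the true eigenbasis, with a factor
$\sqrt{\log n}$ and under a dimension-dependent condition on the inverse gaps. For $m\asymp n$ and
gaps of order $\tau\sqrt n$, the limiting bias was found by Benaych-Georges and Nadakuditi
\cite{BN} for fixed rank and by Capitaine \cite{Ca} for spikes of a matrix of general rank. See
\cite{BDW} for fluctuations at fixed rank and \cite{BCSV} for nonasymptotic phase transitions at
rank $o(n)$. We show that the gap condition can be removed altogether, for every rank and every
aspect ratio, and we determine the size of the fluctuations.

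We use the notation of \cite{KX}. Thus $\|\cdot\|$ is the Euclidean or operator norm,
$\|\cdot\|_2$ is the Hilbert--Schmidt norm, $A'$ is the transpose, $u\otimes v=uv'$, and
$\Lambda(A)=\bigl(\begin{smallmatrix}0&A\\A'&0\end{smallmatrix}\bigr)$. The symbols
$\lesssim_\gamma$ and $\asymp_\gamma$ hide positive constants depending only on $\gamma\in(0,1)$.
Let
\[
A=\sum_{j=1}^{m\wedge n}\sigma_j(u_j\otimes v_j),\qquad
\tilde A=A+X=\sum_{j=1}^{m\wedge n}\tilde\sigma_j(\tilde u_j\otimes\tilde v_j)
\]
be singular value decompositions with non-increasing singular values, where $m\ge2$ and the
$X_{ij}$ are i.i.d.\ $\mathcal N(0,\tau^2)$. Complete $(u_j)$ and $(v_j)$ to orthonormal bases of
$\R^m$ and $\R^n$, set $\sigma_j=\tilde\sigma_j=0$ for $j>m\wedge n$, and let
$\bar g_k=\min\{|\sigma_k-\sigma_j|:\sigma_j\ne\sigma_k\}$. Our first result holds for all $A$ and
$\tau$, whatever the multiplicities.

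\begin{thm}\label{thm:bil}
Let $x\in\R^m$ and $y\in\R^n$ satisfy $\ip x{u_i}\ip y{v_j}=0$ whenever $\sigma_i=\sigma_j$, and put
\[
s^2(x,y)=\tau^2\sum_{\sigma_i\ne\sigma_j}
\frac{\sigma_i^2+\sigma_j^2}{(\sigma_i^2-\sigma_j^2)^2}\ip x{u_i}^2\ip y{v_j}^2 .
\]
Let $\tilde P^{uv}=\sum_{l=p}^q\tilde u_l\otimes\tilde v_l$, where $1\le p\le q\le m\wedge n$. Then
\[
\E\exp\bigl(\lambda\ip{\tilde P^{uv}y}x\bigr)\le\exp\bigl(8\lambda^2s^2(x,y)\bigr),
\qquad\lambda\in\R.
\]
\end{thm}

For example, if $x$ is orthogonal to the left singular subspace of $\sigma_k$, then
$|\ip{\tilde u_k}x\ip{\tilde v_k}{v_k}|\le4\tau\sqrt{2t}\,\|x\|/\bar g_k$ with probability at least
$1-2e^{-t}$.

From now on $\sigma_k>0$ is a simple singular value. We state the results for left singular
vectors; those for right singular vectors follow by transposition. Choose the sign so that
$\ip{\tilde u_k}{u_k}\ge0$, and define
\[
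b_k=\E\ip{\tilde u_k}{u_k}^2-1,\qquad
V_k=\tau^2\sum_{j\le m,\,j\ne k}
\frac{\sigma_k^2+\sigma_j^2+(|n-m|+1)\tau^2}{(\sigma_k^2-\sigma_j^2)^2}\,(u_j\otimes u_j),
\]
\[
\delta_k=\|V_k\|_2,\qquad
\eps_k=\|V_k\|^{1/2}\le\frac{\tau}{\bar g_k}
\Bigl(1+\frac{(|n-m|+1)\tau^2}{\sigma_k^2}\Bigr)^{1/2}.
\]
Note that $\eps_k^2\le\delta_k$, and that $\eps_k\lesssim\tau/\bar g_k$ under the assumptions of
\cite{KX}. The bias is described by the three sums
\[
S_0=\sum_{j\ne k}\frac{\tau^2\sigma_j^2}{(\sigma_k^2-\sigma_j^2)^2},\quad
S_1=\sum_{j\le m,\,j\ne k}\frac{\tau^2\sigma_k^2}{(\sigma_k^2-\sigma_j^2)^2},\quad
S_2=\sum_{j\le n,\,j\ne k}\frac{\tau^2\sigma_k^2}{(\sigma_k^2-\sigma_j^2)^2}.
\]
Put
\begin{equation}\label{alpha}
\alpha_k=\frac{(1-S_0)^2-S_1S_2}{1-S_0+S_1}\quad\text{if }S_0+\sqrt{S_1S_2}<1,
\qquad\alpha_k=0\quad\text{otherwise}.
\end{equation}
This is a finite-dimensional version of the limits in \cite{BN,Ca}. The point of the next theorem is
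that it is accurate for all matrices, with a dimension-free error.

\begin{thm}\label{thm:bias}
If $(1+b_k)\vee\alpha_k\ge\gamma$, then
\[
|1+b_k-\alpha_k|\lesssim_\gamma\delta_k\wedge\eps_k,\qquad
\bigl\|\E(\tilde u_k\otimes\tilde u_k)-(1+b_k)(u_k\otimes u_k)\bigr\|\lesssim_\gamma\eps_k^2 .
\]
\end{thm}

Since $\gamma$ is arbitrary, $1+b_k-\alpha_k\to0$ along every sequence of problems with
$\eps_k\to0$. Thus $S_0+\sqrt{S_1S_2}=1$ is a sharp threshold. The main result is the following.

\begin{thm}\label{thm:lin}
Suppose that $1+b_k\ge\gamma$. Then for all $x\in\R^m$ and $t\ge1$, with probability at least
$1-e^{-t}$,
\begin{equation}\label{main}
\bigl|\ip{\tilde u_k-\sqrt{1+b_k}\,u_k}x\bigr|\lesssim_\gamma
\sqrt{t\ip{V_kx}x}+\bigl(\delta_k\sqrt t+\eps_k^2t\bigr)|\ip{u_k}x| .
\end{equation}
With the same probability, the left side is $\lesssim_\gamma\eps_k\sqrt t\,\|x\|$.
\end{thm}

For instance, let $m=n$ and let consecutive singular values differ by at least $C\tau$, where $C$
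is a large absolute constant. Then Theorem \ref{thm:bias} shows that $1+b_k\ge1/2$, so
\eqref{main} applies to every singular vector. Here $A$ may have full rank and gaps smaller than
$\|X\|$ by a factor of order $\sqrt n$, and none of the results quoted above applies.

The left and right vectors need separate bias parameters. When $\alpha_k>0$, the ratio of
\eqref{alpha} to its analogue for $\tilde v_k$ is
\[
\kappa_k=\frac{1-S_0+S_2}{1-S_0+S_1}.
\]
For $A$ of rank one with $n=2m$ and $\sigma_1=10\tau\sqrt m$, it tends to $102/101$. Hence
\cite[Theorem 1.3]{KX}, which uses a common parameter, needs this correction for rectangular
matrices. (The independence of $P_k\check X^c_j$ and $P_t\check X^c_j$ used in that paper fails for
$t=-k$.) Our proofs do not rely on the results of \cite{KX}.

A union bound over the canonical basis $e_1,\dots,e_m$, with $t=2\log m$, gives an entrywise bound.

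\begin{cor}
If $1+b_k\ge\gamma$, then with probability at least $1-1/m$,
\[
\bigl\|\tilde u_k-\sqrt{1+b_k}\,u_k\bigr\|_\infty\lesssim_\gamma
\max_i\sqrt{\ip{V_ke_i}{e_i}\log m}
+\bigl(\delta_k\sqrt{\log m}+\eps_k^2\log m\bigr)\|u_k\|_\infty .
\]
\end{cor}

Next we show that \eqref{main} has the right order and that its only hypothesis cannot be dropped.
When $\alpha_k>0$, let
\[
\Sigma_k=\tau^2\sum_{j\le m,\,j\ne k}
\frac{\kappa_k\sigma_k^2+\sigma_j^2}{(\sigma_k^2-\sigma_j^2)^2}\,(u_j\otimes u_j).
\]

\begin{thm}\label{thm:sharp}
{\rm(i)} Along any sequence of problems with $1+b_k\ge\gamma$ and $\eps_k\to0$, and for any nonzero
vectors $x\perp u_k$, the law of $\ip{\tilde u_k}x/\ip{\Sigma_kx}x^{1/2}$ converges to
$\mathcal N(0,1)$.

{\rm(ii)} There is $c_\gamma>0$ such that, if $1+b_k\ge\gamma$ and $\eps_k\le c_\gamma$, then
\[
\Var\ip{\tilde u_k}x\asymp_\gamma\ip{V_kx}x+\delta_k^2\ip{u_k}x^2\qquad\text{for all }x\in\R^m.
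\]

{\rm(iii)} The constant in \eqref{main} cannot be chosen independently of $\gamma$, even for square
matrices of rank one.
\end{thm}

Finally, if $\tau$ is known, one observation suffices to remove the bias. The following factor is a
rectangular counterpart of the one in \cite{LCPC}, and it does not use the rank. With sums over
$j\le m$, $j\ne k$, put
\[
\tilde p=\sum_j\frac{\tau^2}{\tilde\sigma_k^2-\tilde\sigma_j^2},\qquad
\hat c_k=1+\tau^2\sum_j
\frac{\tilde\sigma_k^2+\tilde\sigma_j^2-(n-m)\tau^2/(1-\tilde p)}
{(\tilde\sigma_k^2-\tilde\sigma_j^2)^2}.
\]
Let $\hat c_k^{(\gamma)}$ be the point of $[1,1/\gamma]$ nearest to $\hat c_k$, and let
$\hat u_k=(\hat c_k^{(\gamma)})^{1/2}\tilde u_k$.

\begin{cor}\label{cor:est}
If $1+b_k\ge\gamma$, then the bounds of Theorem \ref{thm:lin} also hold for
$|\ip{\hat u_k-u_k}x|$.
\end{cor}

We do not determine the best dependence of the constants on $\gamma$. In particular, the
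fluctuations inside the critical window are not covered.

\section{Proofs of the main results}

Theorem \ref{thm:bil} comes from a change of variables in Gaussian space. This is a familiar way to
obtain exponential bounds (see \cite{UZ} and \cite[Appendix B]{CCLZ}); here convexity and
skew-symmetry control the Jacobian without any bound on second derivatives. For the other results,
we treat directions orthogonal to $u_k$ by a resolvent estimate. For the direction $u_k$ we add the
noise as a Brownian motion. The resulting dynamics go back to Bru \cite{Br}. Such dynamics were used
to compute overlaps in \cite{AB} and to prove perturbation bounds in \cite{LM,MV}.
Lemma \ref{lem:back} is suggested by the maximum principle of Bourgade and Yau \cite{BY}. As in
\cite{KX}, the tails come from Gaussian isoperimetry.

By scaling and orthogonal invariance, we assume that $\tau=1$ and that $(u_j)$, $(v_j)$ are the
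canonical bases. We drop the index $k$ from $u_k$, $\tilde u_k$, $b_k$, $V_k$, $\Sigma_k$,
$\alpha_k$, $\kappa_k$, $\delta_k$, $\eps_k$, and write
\[
w=\sigma_k^2,\qquad\nu=n-m,\qquad a=\ip{\tilde u}u .
\]
Implied constants, and constants denoted by $K$ or $c$, depend only on $\gamma$. The phrase
``$\eps$ is small'' means that $\eps\le c$. We begin with three standard facts.

\begin{lem}\label{lem:gauss}
{\rm(a)} If $\PP\{\tilde A\in\mathcal G\}\ge c$ and $t\ge1$, then with probability at least
$1-e^{-t}$ there is $Y\in\mathcal G$ with $\|\tilde A-Y\|\lesssim\sqrt t$. Also,
$\Var\tilde\sigma_k\le1$.

{\rm(b)} If $y\sim\mathcal N(\mu,I)$, $M\succeq0$ and $s>0$, then
$\PP\{y'My<s\tr M\}\le2\sqrt s$.

{\rm(c)} If $F_{ij}(X)$ are smooth vector-valued functions, bounded together with their derivatives,
then
\[
\E\Bigl\|\sum_{i,j}(X_{ij}F_{ij}-\partial_{ij}F_{ij})\Bigr\|^2\le
\E\sum_{i,j}\|F_{ij}\|^2+\E\sum_{i,j,p,q}\|\partial_{pq}F_{ij}\|^2 .
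\]
\end{lem}

Part (a) follows from the Gaussian isoperimetric and Poincar\'e inequalities. Part (b) follows from
$\E\exp(-y'My/(s\tr M))\le(1+2/s)^{-1/2}$. Part (c) follows from integration by parts and the
Cauchy--Schwarz inequality.

\begin{lem}\label{lem:skew}
Let $F:\R^N\to\R$ be convex and Lipschitz, let $J$ be a skew-symmetric matrix, and let
$Z\sim\mathcal N(0,I_N)$. Then
\[
\E\exp\Bigl(\ip Z{J\nabla F(Z)}-\tfrac12\|J\nabla F(Z)\|^2\Bigr)\le1 .
\]
\end{lem}

\begin{proof}
The functions $\E F(z+hZ)+h\|z\|^2$ are smooth and strictly convex, and their gradients converge to
$\nabla F$ almost everywhere as $h\downarrow0$. By Fatou's lemma, it is enough to prove the
inequality for smooth, strictly convex $F$. Let $T(z)=z-J\nabla F(z)$. If $T(z_1)=T(z_2)$, then
skew-symmetry gives $\ip{z_1-z_2}{\nabla F(z_1)-\nabla F(z_2)}=0$, so $z_1=z_2$. With
$H=\nabla^2F$, the Jacobian of $T$ is $\det(I-JH)=\det(I-H^{1/2}JH^{1/2})$. It is at least $1$,
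because $H^{1/2}JH^{1/2}$ is skew-symmetric. Hence $\int\varphi(T(z))\,dz\le1$ for the standard
normal density $\varphi$. This is the asserted inequality.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:bil}]
Let $M_{ij}=x_iy_j/(\sigma_j^2-\sigma_i^2)$ if $\sigma_i\ne\sigma_j$, and $M_{ij}=0$ otherwise. The
matrices $E_1=MA'-AM'$ and $E_2=M'A-A'M$ are skew-symmetric. Hence so is the operator
$JY=E_1Y+YE_2$ on $\R^{m\times n}$, and
\[
JA=MA'A-AA'M=x\otimes y .
\]
Since $x_iy_i=0$, we have $M_{ij}M_{ji}=0$ for $i,j\le m\wedge n$. Therefore
$\|E_1\|_2^2+\|E_2\|_2^2=2s^2(x,y)$.

Let $F_q(Y)$ be the sum of the $q$ largest singular values of $Y$. This function is convex and
Lipschitz, and almost surely $\nabla F_q(\tilde A)=\sum_{l\le q}\tilde u_l\otimes\tilde v_l=:W_q$.
It is invariant under $Y\mapsto e^{hE_1}Ye^{hE_2}$, so $\ip{J\tilde A}{W_q}=0$. Consequently
\[
\ip X{JW_q}=-\ip{JX}{W_q}=\ip{JA}{W_q}=\ip{W_qy}x .
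\]
Moreover, $\|JW_q\|_2\le\|E_1\|_2+\|E_2\|_2\le2s(x,y)$. Lemma \ref{lem:skew}, applied to
$F_q(A+\cdot)$ and $\lambda J$, gives $\E\exp(\lambda\ip{W_qy}x)\le\exp(2\lambda^2s^2(x,y))$. Since
$\tilde P^{uv}=W_q-W_{p-1}$, the Cauchy--Schwarz inequality completes the proof.
\end{proof}

We turn to the lemmas behind Theorems \ref{thm:bias} and \ref{thm:lin}. The first one settles the
directions orthogonal to $u$, for every value of $\eps$.

\begin{lem}\label{lem:orth}
If $1+b\ge\gamma$, $x\perp u$ and $t\ge1$, then $|\ip{\tilde u}x|\lesssim\sqrt{t\ip{Vx}x}$ with
probability at least $1-e^{-t}$.
\end{lem}

\begin{proof}
Let $z=\E\tilde\sigma_k+\mathrm i$, $G(Y)=(z-\Lambda(Y))^{-1}$ and $G=G(\tilde A)$. Then
$\|G\|\le1$ and $-\im G=G^*G$. The diagonal blocks of $G$ are
$G_1=z(z^2-\tilde A\tilde A')^{-1}$ and $G_2=zH$, where $H=(z^2-\tilde A'\tilde A)^{-1}$. Its upper
right block is $\tilde AH$. Put $N=-\im\tr G_2$, which is the squared Hilbert--Schmidt norm of the
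last $n$ columns of $G$. Then
\begin{equation}\label{traces}
\tr G_2-\tr G_1=\nu/z,\qquad\|G\|_2^2=2N-\nu/|z|^2 .
\end{equation}

\emph{Step 1: $\E N^2\lesssim1$.}
Let $y_j'$ be the $j$-th row of $\tilde A$. The matrices
$H_j=(z^2-\tilde A'\tilde A+y_jy_j')^{-1}$ and $M_j=-\im(zH_j)$ are independent of $y_j$, and
$M_j\succeq|z|^2H_j^*H_j$. The Schur complement formulas give
\[
1/G_{jj}=z-zy_j'H_jy_j,\qquad G_2=zH_j+z^2G_{jj}H_jy_jy_j'H_j .
\]
Hence $1/|G_{jj}|\ge1+y_j'M_jy_j$ and $|N-\tr M_j|\le1$. With probability at least $\gamma/4$, both
$a^2\ge\gamma/2$ and $|z-\tilde\sigma_k|\le K$. On this event
\begin{equation}\label{Gkk}
|G_{kk}|\ge\|G(u,0)\|^2\ge\frac{a^2}{2|z-\tilde\sigma_k|^2}\gtrsim1,
\end{equation}
so $y_k'M_ky_k\lesssim1$. By Lemma \ref{lem:gauss}(b), $N\lesssim1$ with probability at least
$\gamma/8$. The resolvent identity gives $N(\tilde A)\le(1+\|\tilde A-Y\|)^2N(Y)$ for all $Y$. The
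claim now follows from Lemma \ref{lem:gauss}(a).

\emph{Step 2: $|\nu|\lesssim|z|^2$, and hence $\E\|G\|_2^4\lesssim1$.}
For $\nu\ge0$ this follows from \eqref{traces} and Step 1. Let $m>n$ and $n<j\le m$, so that
$y=y_j$ is centered. Since $2|z^2-s^2|^{-1}\le|z-s|^{-2}+|z+s|^{-2}$ for real $s$, the nuclear norm
of $H_j$ is at most $\tr M_j\le N+1$. Thus $\E|y'H_jy|\lesssim1$. By Lemma \ref{lem:gauss}, with
probability at least $1/2$,
\[
|y'H_jy|\lesssim1,\qquad\|H_j\|\lesssim\|H_jy\|,\qquad
\|H\|\ge|z^2-\tilde\sigma_k^2|^{-1}\gtrsim1/|z| .
\]
We have $H=H_j+Hyy'H_j$, $H_jy=(1-y'H_jy)Hy$ and $\|Hy\|\le1$. So on this event
$1/|z|\lesssim\|H_jy\|\lesssim\|Hy\|$. Summing over $j$ gives
$(m-n)/|z|^2\lesssim\E\|\tilde AH\|_2^2\le\E N\lesssim1$.

\emph{Step 3: $\E\|G(x,0)\|^2\lesssim\ip{Vx}x$.}
Let $\omega_1=z-\E\tr G_2$, $\omega_2=z-\E\tr G_1$ and $\Omega=\diag(\omega_1I_m,\omega_2I_n)$. For
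a fixed $f\in\mathbb C^{m+n}$,
\[
G(\Omega-\Lambda(A))f=f+G\Lambda(X)f-G(z-\Omega)f .
\]
Put $\Lambda_{ij}=\Lambda(u_i\otimes v_j)$ and $\mathcal S=\sum_{i,j}\Lambda_{ij}G\Lambda_{ij}$.
Apply Lemma \ref{lem:gauss}(c) to $F_{ij}=G\Lambda_{ij}f$. Since $\partial_{ij}G=G\Lambda_{ij}G$
and $\sum_{i,j}\|G\Lambda_{ij}g\|^2\le2\|G\|_2^2\|g\|^2$ for every $g$, Step 2 gives
$\E\|G\Lambda(X)f-G\mathcal Sf\|^2\lesssim\|f\|^2$. The matrix $\mathcal S$ has diagonal blocks
$(\tr G_2)I_m$ and $(\tr G_1)I_n$, and the same off-diagonal blocks as $G$. By the Poincar\'e
inequality, $\Var(\tr G_l)\lesssim\E\|G\|_2^2\lesssim1$ for $l=1,2$. Hence
$\E\|\mathcal S-(z-\Omega)\|^2\lesssim1$, and so $\E\|G(\Omega-\Lambda(A))f\|^2\lesssim\|f\|^2$.
Taking $f=(\omega_2h,A'h)$ with $h\in\R^m$, we get
\begin{equation}\label{stein}
\E\bigl\|G\bigl((\omega_1\omega_2-AA')h,0\bigr)\bigr\|^2\lesssim|\omega_2|^2\|h\|^2+\|A'h\|^2 .
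\end{equation}
For $h=u$, this and \eqref{Gkk} give $|\omega_1\omega_2-w|\lesssim|\omega_2|+\sqrt w$. By
\eqref{traces} and Step 2, $|\omega_2-\omega_1|\lesssim|\nu|^{1/2}$. These two bounds imply
$|\omega_2|^2\lesssim w+|\nu|+1$. Now choose $h\perp u$ with $(w-AA')h=x$. Then \eqref{stein} and
$\|G\|\le1$ yield
\[
\E\|G(x,0)\|^2\lesssim(w+|\nu|+1)\|h\|^2+\|A'h\|^2=\ip{Vx}x .
\]

\emph{Step 4.}
Let $\mathcal G$ be the set of $Y$ with $\|G(Y)(x,0)\|^2\le K\ip{Vx}x$ and $|z-\sigma_k(Y)|\le K$.
Then $\PP\{\tilde A\in\mathcal G\}\ge1/2$. For $Y\in\mathcal G$, Weyl's inequality gives
\[
|\ip{\tilde u}x|\le\|(z-\Lambda(Y))(\tilde u,\tilde v_k)\|\,\|G(Y)(x,0)\|
\lesssim(1+\|\tilde A-Y\|)\ip{Vx}x^{1/2}.
\]
It remains to apply Lemma \ref{lem:gauss}(a).
\end{proof}

To study $a$, we need some differential identities. For $Y\in\R^{m\times n}$, let
$\ell_1\ge\dots\ge\ell_m$ be the eigenvalues of $YY'$, let $\theta_j$ be orthonormal eigenvectors,
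and let $P_j=\theta_j\otimes\theta_j$. Write $\ell,\theta,P$ for $\ell_k,\theta_k,P_k$. On the open
set where $\ell$ is simple, define, for $j\ne k$,
\[
r_j=\frac1{\ell-\ell_j},\qquad c_j=(\ell+\ell_j)r_j^2,\qquad
Z_j=r_j(\theta_j\otimes\theta+\theta\otimes\theta_j)Y,
\]
\[
R=\sum_{j\ne k}r_jP_j,\qquad C=\sum_{j\ne k}c_jP_j=2\ell R^2-R,\qquad T_p=\tr R^p .
\]
The matrices $Z_j$ are pairwise orthogonal, and $\|Z_j\|_2^2=c_j$. Given a constant $L$ and a vector
$x$, also put
\[
D=2LR^2-R=\sum_{j\ne k}d_jP_j,\qquad U=\tr D^2,\qquad Q=\ip{Dx}x,\qquad\xi=\ip\theta x .
\]
Note that
\begin{equation}\label{dj}
|r_j|\le c_j,\qquad\text{and}\qquad c_j+Lr_j^2\le d_j\quad\text{if }\ell\le L/2 .
\end{equation}
Let $\nabla$ be the gradient in $Y$, and let $\LL$ be one half of the Laplacian in $Y$.

\begin{lem}\label{lem:der}
We have $\nabla\xi=\sum_{j\ne k}\ip{\theta_j}xZ_j$, $|\nabla\xi|^2=\ip{Cx}x$,
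$|\nabla\ell|^2=4\ell$, $|\nabla T_1|^2\le8T_2\tr C$, and
\begin{gather}
\LL\ell=\nu+1+2\ell T_1,\qquad\LL\theta=-\tfrac12(\tr C)\theta,\qquad\LL P=C-(\tr C)P,\label{L0}\\
\LL R=-T_1R+\bigl[R^2+CR+\tr(CR)P\bigr],\label{L1}\\
\LL R^2=T_2C-3T_1R^2+\bigl[3R^3+6CR^2+\tr(CR^2)P\bigr].\label{L2}
\end{gather}
If $\ell\le L/2$ and $N$ is $R$ or $LR^2$, then
\begin{equation}\label{grad}
\begin{gathered}
|\nabla\tr N|^2+\sum_{i,j}\|\partial_{ij}N\|_2^2\lesssim U\tr D,\\
|\nabla\ip{Nx}x|^2\lesssim\|D\|Q^2+\|D\|^2Q\xi^2 .
\end{gathered}
\end{equation}
\end{lem}

\begin{proof}
For a smooth function $F$ of $S=YY'$,
\[
\LL F=n\,dF[I]+\tfrac12\E\,d^2F[H,H],\qquad|\nabla F|^2=\E(dF[H])^2,\qquad H=XY'+YX' .
\]
In the basis $(\theta_j)$, the entries $H_{ij}$, $i\le j$, are independent and centered. Their
variances are $\ell_i+\ell_j$ for $i<j$ and $4\ell_j$ for $i=j$. In this form, the expressions make
sense for all $S\succeq0$ and are continuous in $S$. So we may assume that the $\ell_j$ are
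distinct. Then $d\ell_j[H]=H_{jj}$ and $d\theta_j[H]=\sum_{i\ne j}H_{ij}\theta_i/(\ell_j-\ell_i)$.
In particular, the first variations of eigenvalues and of eigenvectors are uncorrelated. With
$c_{ij}=(\ell_i+\ell_j)/(\ell_i-\ell_j)^2$, the second-order perturbation formulas give
\[
\LL\ell_j=n+\sum_{i\ne j}\frac{\ell_i+\ell_j}{\ell_j-\ell_i},\qquad
\LL\theta_j=-\frac12\sum_{i\ne j}c_{ij}\theta_j,\qquad
\LL P_j=\sum_{i\ne j}c_{ij}(P_i-P_j).
\]
This proves \eqref{L0} and the formulas for $\nabla\xi$ and $\nabla\ell$. Also,
$|\nabla T_1|^2=4\ell T_2^2+4\sum_j\ell_jr_j^4\le8T_2\tr C$.

Let $g_j=\ell-\ell_j$ and $N=\sum_{j\ne k}f(g_j)P_j$. The coefficient of $P$ in $\LL N$ is
$\tr(CN)$. For $j\ne k$, the coefficient of $P_j$ is
\[
(\ell+\ell_j)\bigl(2f''+2r_jf'-r_j^2f\bigr)(g_j)
+\sum_{i\ne j,k}\bigl\{(\ell+\ell_i)r_if'(g_j)+(\ell_i+\ell_j)f[g_i,g_j,g_j]\bigr\},
\]
where $f[\cdot,\cdot,\cdot]$ is the second divided difference. For $f(g)=1/g$, this difference is
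$r_ir_j^2$, and the coefficient equals $c_jr_j-\sum_{i\ne j,k}r_ir_j$. For $f(g)=1/g^2$, the
difference is $r_i^2r_j^2+2r_ir_j^3$, and the coefficient equals
$7c_jr_j^2+\sum_{i\ne j,k}(r_i^2c_j-3r_ir_j^2)$. This proves \eqref{L1} and \eqref{L2}.

Finally, the entries of $dN[H]$ are $\phi_{ij}(H_{ij}-\mathbf 1_{i=j}H_{kk})$ for $i,j\ne k$,
$-r_jf(g_j)H_{jk}$ at $(j,k)$ and $(k,j)$, and $0$ at $(k,k)$. Here $\phi_{ij}=r_ir_j$ for $N=R$, and
$\phi_{ij}=Lr_ir_j(r_i+r_j)$ for $N=LR^2$. In both cases \eqref{dj} gives
\[
(\ell+\ell_i+\ell_j)\phi_{ij}^2\le4d_id_j(d_i+d_j),\qquad(\ell+\ell_j)r_j^2f(g_j)^2\le d_j^3 .
\]
Adding up variances and using $(\sum_jd_j^{3/2})^2\le U\tr D$, we obtain \eqref{grad}.
\end{proof}

Let $\alpha(s)$ be the value of \eqref{alpha} for noise variance $s$, so that $\alpha=\alpha(1)$.
Put
\[
p_i=\sum_{j\le m,\,j\ne k}(w-\sigma_j^2)^{-i},\qquad\eta=\eta(s)=1+sp_1 .
\]
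Then $S_0=wp_2-p_1$, $S_1=wp_2$ and $S_2=S_1+\nu/w$. So, as long as $\alpha(s)>0$,
\begin{equation}\label{alphas}
\alpha(s)=\eta-2swp_2-s^2\nu p_2/\eta .
\end{equation}

\begin{lem}\label{lem:alpha}
The function $\alpha(s)$ is continuous and non-increasing, and $\alpha(0)=1$. If $\alpha\ge\gamma$,
then $\gamma\le\eta\le1/\gamma$ on $[0,1]$, $\tr V\lesssim1$ and $\delta\lesssim\eps$. If also
$\eps\le1$, then $\Sigma\asymp V$ as quadratic forms.
\end{lem}

\begin{proof}
Let $h=1-sS_0$ and $y_i=sS_i/h$. Below the threshold, $\alpha(s)=h(1-y_1y_2)/(1+y_1)$. This is
non-increasing in $s$ and at most $2(h-s\sqrt{S_1S_2})$, which proves the first claim. Since
$\alpha(s)\le h^2/\eta$ and $h\le1\wedge\eta$, the assumption $\alpha\ge\gamma$ gives $h\ge\gamma$
and $\gamma\le\eta\le1/\gamma$. Hence $S_0\le1$, $S_1\le1/\gamma$ and $S_1S_2\le1$. As
$\nu p_2=S_1S_2-S_1^2$ and $p_2\le(S_0+S_1)^2$, we get
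\[
\tr V=S_0+S_1+(|\nu|+1)p_2\lesssim1,\qquad\delta^2\le\eps^2\tr V\lesssim\eps^2 .
\]
Next, $\kappa w=w+\nu/\eta(1)$ and $\kappa\ge\gamma^2$. If $\nu<0$, then
$|\nu|\le wS_1\le w/\gamma$. Thus $\kappa w\asymp w+|\nu|$ in all cases. Finally, $\eps\le1$ implies
$w+\sigma_j^2\ge1$ for $j\le m$, $j\ne k$.
\end{proof}

Suppose that $\alpha\ge\gamma$, and fix
\[
\Delta=\min_{j\le m,\,j\ne k}|w-\sigma_j^2|,\qquad L=4\gamma^{-2}(w+|\nu|+1+\Delta).
\]
Since $\Delta\le w+\sigma_j^2\le2w+|w-\sigma_j^2|$,
\begin{equation}\label{scales}
D|_{Y=A}\asymp V,\qquad\eps^2\asymp L/\Delta^2\ge1/L,\qquad Lp_2\lesssim1,\qquad p_2\le\delta^2 .
\end{equation}
On $[0,1]$ define
\[
\bar T_1=\frac{p_1}\eta,\qquad\bar\ell=w\eta^2+\nu s\eta,\qquad
\bar T_2=\frac{p_2}{\eta^3\alpha(s)},\qquad\bar c=2\bar\ell\bar T_2-\bar T_1 .
\]
Then $|\bar\ell|\le L/4$ and $|\bar T_1|+L\bar T_2\lesssim1$. These functions satisfy
\begin{equation}\label{ode}
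\frac{d\bar T_1}{ds}=-\bar T_1^2,\quad\frac{d\bar\ell}{ds}=\nu+2\bar\ell\bar T_1,\quad
\frac{d\alpha(s)}{ds}=-\bar c\,\alpha(s),\quad\frac{d\bar T_2}{ds}=(\bar c-3\bar T_1)\bar T_2 .
\end{equation}
The first two equations are immediate. By \eqref{alphas}, both sides of the third equal
$p_1-2wp_2-\nu p_2s(1+\eta)/\eta^2$. The fourth follows from the third.

Let $Y(s)$ be a standard Brownian motion in $\R^{m\times n}$ with $Y(0)=A$ and $Y(1)=\tilde A$. We
evaluate all functions of $Y$ along this path, choosing $\theta$ continuously with $\theta(0)=u$.
Let
\[
\rho=1\wedge\inf\{s:\ \ell\ge L/2\ \text{ or }\ \tr D\ge2L\bar T_2-\bar T_1+1\}.
\]
On $[0,\rho]$ we have \eqref{dj} and $\tr D\lesssim1$. Hence $\ell$ stays simple, and the stochastic
integrals below have bounded integrands. For a process $f$, write
$\|f\|_*^2=\E\sup_{s\le\rho}f(s)^2$.

\begin{lem}\label{lem:flow}
Suppose that $\alpha\ge\gamma$. On $[0,\rho]$,
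\begin{equation}\label{UQ}
|\LL U|+|\nabla U|\lesssim U,\qquad|\LL Q|\lesssim Q+U\xi^2 .
\end{equation}
Moreover, $\E(U+\ip{Du}u)(s\wedge\rho)\lesssim\delta^2$ for $s\le1$,
$\|\ell-\bar\ell\|_*\lesssim\sqrt L$, $\PP\{\rho<1\}\lesssim\eps^2$, and
\[
\|T_1-\bar T_1\|_*+L\|T_2-\bar T_2\|_*+\|\tr C-\bar c\|_*
+\bigl\|\ip\theta u-\sqrt{\alpha(\cdot)}\bigr\|_*\lesssim\delta .
\]
\end{lem}

\begin{proof}
By \eqref{dj}, the bracket in \eqref{L1} and $L$ times the bracket in \eqref{L2} lie between
$\pm(9D^2+UP)$. The other terms of $\LL R$ and $\LL(LR^2)$ lie between $\pm KD$. Together with
\eqref{grad} and $DP=0$, this proves \eqref{UQ}. At $s=0$ we have $U\asymp\delta^2$ and
$\ip{Du}u=0$. So It\^o's formula and Gronwall's inequality bound $\E(U+\ip{Du}u)(s\wedge\rho)$ as
claimed.

Suppose that $f(0)=0$ and $df=(\beta+\zeta)\,ds+dM$, where $|\beta|\lesssim|f|$ and $M$ is a
continuous martingale starting at $0$. The inequalities of Gronwall and Doob give
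\begin{equation}\label{gron}
\|f\|_*^2\lesssim\E\int_0^\rho\zeta^2\,ds+\E\langle M\rangle_\rho .
\end{equation}
We apply this four times, comparing Lemma \ref{lem:der} with \eqref{ode}. First,
\[
(\LL T_1+T_1^2)^2+|\nabla T_1|^2=(T_2+2\tr CR)^2+|\nabla T_1|^2\lesssim T_2\lesssim U\wedge L^{-1},
\]
so $\|T_1-\bar T_1\|_*\lesssim\delta\wedge L^{-1/2}$. Second, $\ell-\bar\ell$ has drift
$2\bar T_1(\ell-\bar\ell)+1+2\ell(T_1-\bar T_1)$, and $|\nabla\ell|^2\le2L$. So
$\|\ell-\bar\ell\|_*\lesssim\sqrt L$. Third,
\[
\LL(LT_2)=(\tr C-3T_1)LT_2+O(U),\qquad|\nabla(LT_2)|^2\lesssim U,
\]
\[
|\tr C-\bar c|\le L|T_2-\bar T_2|+2\bar T_2|\ell-\bar\ell|+|T_1-\bar T_1| .
\]
By \eqref{scales}, $\bar T_2\sqrt L\lesssim\delta$. So \eqref{gron} gives the bound for
$L(T_2-\bar T_2)$, and then the bound for $\tr C-\bar c$ follows. Fourth, $\ip\theta u$ has drift
$-\frac12(\tr C)\ip\theta u$ and squared gradient at most $\ip{Du}u$. This gives the bound for
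$\ip\theta u-\sqrt{\alpha(s)}$.

If $\rho<1$, then at time $\rho$ either $\ell-\bar\ell\ge L/4$ or
$2L(T_2-\bar T_2)-(T_1-\bar T_1)\ge1$. By Chebyshev's inequality, this has probability
$\lesssim L^{-1}+\delta^2\lesssim\eps^2$.
\end{proof}

\begin{lem}\label{lem:good}
Suppose that $\alpha\ge\gamma$ and $\eps$ is small. Let $\mathcal G$ be the set of $Y$ for which
$\ell$ is simple, $\ell\le L/2$, $\tr D\le K$, $\|D\|\le K\eps^2$, and each of
\[
U^{1/2},\quad\ip{Du}u^{1/2},\quad|T_1-\bar T_1(1)|,\quad L|T_2-\bar T_2(1)|,\quad
|\tr C-\bar c(1)|,\quad\bigl||\ip\theta u|-\sqrt\alpha\bigr|
\]
is at most $K\delta$. For a suitable $K$, $\PP\{\tilde A\in\mathcal G\}\ge1/2$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:flow}, the conditions other than $\|D\|\le K\eps^2$ hold together with probability
at least $3/4$. By \eqref{scales}, it remains to show that
$\min_{j\ne k}|\ell-\ell_j|\gtrsim\Delta$ for $Y=\tilde A$, with probability at least $3/4$.

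Vary $w=\sigma_k^2$ by at most $c\Delta$, keeping the rest of the decomposition of $A$ fixed. We
decrease $w$ only if $k<m$, in which case $\Delta\le w$. Since $Lp_2\lesssim1$, the quantities $p_1$,
$wp_2$ and $\nu p_2$ change by $O(c)$. Hence so do $S_0$, $S_1$ and $S_1S_2$. For small $c$,
therefore, $\alpha$ stays above $\gamma/2$, and $L$ and $\eps$ change by bounded factors. By
\eqref{alphas}, the function $\Phi(w)=\bar\ell(1)=w(1+p_1)^2+\nu(1+p_1)$ has derivative
$(1+p_1)\alpha\ge\gamma^2/4$ in this range.

Let $A^\pm$ correspond to $w\pm c\Delta$. The matrices $A^\pm+X$ are rank-one perturbations of
$\tilde A$. By interlacing, whenever the indices exist,
\[
\ell_{k-1}(\tilde A)\ge\ell_k(A^++X),\qquad\ell_{k+1}(\tilde A)\le\ell_k(A^-+X).
\]
Apply Lemma \ref{lem:flow} to $A$ and $A^\pm$. With probability at least $3/4$, the numbers
$\ell_k(\tilde A)$ and $\ell_k(A^\pm+X)$ are within $O(\sqrt L)=O(\eps\Delta)$ of $\Phi(w)$ and
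$\Phi(w\pm c\Delta)$, respectively. The gap is then at least
$c\gamma^2\Delta/4-O(\eps\Delta)\gtrsim\Delta$.
\end{proof}

\begin{lem}\label{lem:overlap}
Suppose that $\alpha\ge\gamma$ and $\eps$ is small. Then for $t\ge1$, with probability at least
$1-e^{-t}$, $|a-\sqrt\alpha|\lesssim\delta\sqrt t+\eps^2t$. Consequently,
$|\sqrt{1+b}-\sqrt\alpha|\lesssim\delta$.
\end{lem}

\begin{proof}
Let $Y\in\mathcal G$ and $\lambda=\|\tilde A-Y\|$. The quantities $\ell,\theta,P,R,C$ refer to $Y$.
By Weyl's inequality, the vectors $f_1=Y\tilde v_k-\sqrt\ell\,\tilde u$ and
$f_2=Y'\tilde u-\sqrt\ell\,\tilde v_k$ have norms at most $2\lambda$. Since
$(I-P)\tilde u=-R(\sqrt\ell f_1+Yf_2)$, for every $x$ we have
\[
\ip{(I-P)\tilde u}x^2\le8\lambda^2\bigl(\ell\|Rx\|^2+\|Y'Rx\|^2\bigr)=8\lambda^2\ip{Cx}x .
\]
In particular, $1-|\ip{\tilde u}\theta|\le\|(I-P)\tilde u\|^2\le8\lambda^2\|C\|$. Therefore
\[
\bigl|a-|\ip\theta u|\bigr|\le\sqrt8\,\lambda\ip{Cu}u^{1/2}+8\lambda^2\|C\|
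\lesssim\lambda\delta+\lambda^2\eps^2 .
\]
Lemmas \ref{lem:good} and \ref{lem:gauss}(a) give the tail bound. Integrating it and using
$\eps^2\le\delta$, we get $\E(a-\sqrt\alpha)^2\lesssim\delta^2$. This implies the last claim.
\end{proof}

It remains to show that $1+b$ is small when $\alpha$ is small. For $s>0$, let
$\Pi_s(Y)=\E P(Y+\sqrt sX)$. This matrix is positive semidefinite, has trace one, and is smooth in
$(s,Y)$. For orthogonal $O_1,O_2$,
\begin{equation}\label{equiv}
\Pi_s(O_1YO_2)=O_1\Pi_s(Y)O_1' .
\end{equation}
Changing the signs of singular vectors of $Y$ shows that $\Pi_s(Y)$ is diagonal in the basis
$(\theta_j)$. For $j\ne k$, define the skew-symmetric matrices
$J_j=\theta_j\otimes\theta-\theta\otimes\theta_j$ and $F_j=-2r_j^2Y'J_jY$. Direct multiplication
gives
\begin{equation}\label{tangent}
Z_j=c_jJ_jY+YF_j,\qquad\|F_j\|=2r_j^2\sqrt{\ell\ell_j}\le c_j .
\end{equation}

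\begin{lem}\label{lem:back}
Fix $T>0$. For $s<T$, let $\pi_j=\ip{\Pi_{T-s}(Y)\theta_j}{\theta_j}$ and $\pi=\pi_k$. Where $\ell$
is simple,
\[
(\partial_s+\LL)\pi=\sum_{j\ne k}c_j(\pi-\pi_j)\ge\pi\tr C-\|C\| .
\]
\end{lem}

\begin{proof}
Write $\Pi=\Pi_{T-s}$, so that $\pi=\tr(\Pi P)$ and $(\partial_s+\LL)\Pi=0$. By the product rule and
Lemma \ref{lem:der},
\[
(\partial_s+\LL)\pi=\sum_{j\ne k}c_j(\pi_j-\pi)
+2\sum_{j\ne k}\ip{(\partial_{Z_j}\Pi)\theta}{\theta_j}.
\]
By \eqref{equiv} and \eqref{tangent}, $\partial_{Z_j}\Pi=c_j(J_j\Pi-\Pi J_j)$. So the last inner
product equals $c_j(\pi-\pi_j)$. The inequality follows from $\sum_j\pi_j=1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:bias}]
Since $\delta\ge\eps^2$, both bounds are trivial unless $\eps$ is small. We claim that then
$\alpha\ge\gamma/2$. Suppose not, so that $1+b\ge\gamma$. By Lemma \ref{lem:alpha}, there is a
smaller noise level at which \eqref{alpha} equals $\gamma/2$. Rescale so that this level is $1$ and
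the actual noise variance is $T>1$. The parameter $\eps_*$ at level $1$ is at most $\eps$. Apply
Lemma \ref{lem:flow} at level $1$, with $\gamma/2$ in place of $\gamma$. By Lemma \ref{lem:back} and
\eqref{ode}, on $[0,\rho]$,
\[
(\partial_s+\LL)\bigl(\alpha(s)\pi\bigr)\ge-|\tr C-\bar c|-U^{1/2}.
\]
Since $\pi(0)=1+b$ and $\pi\le1$, It\^o's formula gives
\[
1+b\le\E\alpha(\rho)+O(\eps_*)\le\gamma/2+\PP\{\rho<1\}+O(\eps_*)\le\gamma/2+O(\eps).
\]
This is a contradiction, and the claim follows.

Lemmas \ref{lem:overlap} and \ref{lem:alpha}, with $\gamma/2$ in place of $\gamma$, now give
$|1+b-\alpha|\lesssim\delta\lesssim\eps$. In particular, $1+b\ge\gamma/2$. The matrix
$\E(\tilde u\otimes\tilde u)=\Pi_1(A)$ is diagonal, with $k$-th entry $1+b$. By
Lemma \ref{lem:orth}, its other entries are $O(\eps^2)$.
\end{proof}

From now on $1+b\ge\gamma$. If $\eps$ is small, then $\alpha\ge\gamma/2$ by the preceding proof, and
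we use Lemmas \ref{lem:alpha}--\ref{lem:overlap} with $\gamma/2$ in place of $\gamma$.

\begin{proof}[\bf Proof of Theorem \ref{thm:lin}]
Write $x=x^\perp+\ip uxu$. Then
\[
\ip{\tilde u-\sqrt{1+b}\,u}x=\ip{\tilde u}{x^\perp}+(a-\sqrt{1+b})\ip ux .
\]
Lemma \ref{lem:orth} bounds the first term. The bound $|a-\sqrt{1+b}|\lesssim\delta\sqrt t+\eps^2t$
follows from Lemma \ref{lem:overlap} if $\eps$ is small, and is trivial otherwise. Using both bounds
with $2t$ in place of $t$ proves \eqref{main}. The last assertion is trivial if $\eps\sqrt t\ge c$.
Otherwise it follows from \eqref{main}, because then $\delta\lesssim\eps$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:sharp}]
(i) Normalize $x$ so that $\ip{Vx}x=1$. Then $\ip{\Sigma x}x\asymp1$. By \eqref{UQ} and
$\LL\xi^2\le Q$, the processes $e^{-Ks}U$ and $e^{-Ks}(Q+\xi^2)$, stopped at $\rho$, are nonnegative
supermartingales. Hence, uniformly on $[0,\rho]$, $U=o_P(1)$ and $Q+\xi^2=O_P(1)$. Also
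$\PP\{\rho=1\}\to1$.

Let $Q_i=\ip{R^ix}x$ and $q_i=Q_i(0)$, so that $|q_1|+Lq_2\lesssim1$. By \eqref{grad}, the martingale
parts of $Q_1$ and $LQ_2$ are uniformly $o_P(1)$. By \eqref{L1} and \eqref{L2}, their drifts are
\[
-T_1Q_1+o_P(1),\qquad L\bigl\{T_2(2\ell Q_2-Q_1)-3T_1Q_2\bigr\}+o_P(1).
\]
By Lemma \ref{lem:flow}, we may replace $T_1$, $LT_2$ and $\ell/L$ here by their barred versions.
The resulting linear system has bounded coefficients, and its solution is $(\bar Q_1,L\bar Q_2)$,
where
\[
\bar Q_1=\frac{q_1}\eta,\qquad\bar Q_2=\frac{\eta q_2-sp_2q_1}{\eta^3\alpha(s)}.
\]
Gronwall's inequality gives $\ip{Cx}x=2\bar\ell\bar Q_2-\bar Q_1+o_P(1)$, uniformly on $[0,\rho]$.
Differentiation, using \eqref{alphas}, shows that
\[
\frac{2\bar\ell\bar Q_2-\bar Q_1}{\alpha(s)}
=\frac d{ds}\,\frac{s(2wq_2-q_1)+s^2\nu q_2/\eta}{\alpha(s)}.
\]
At $s=1$ the last numerator equals $\ip{\Sigma x}x$. The process $\xi/\sqrt{\alpha(s)}$ starts at $0$
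and has drift $\frac12(\bar c-\tr C)\xi/\sqrt{\alpha(s)}=o_P(1)$. Its quadratic variation at time
$\rho$ is
\[
\int_0^\rho\frac{\ip{Cx}x}{\alpha(s)}\,ds=\frac{\ip{\Sigma x}x}{\alpha}+o_P(1).
\]
By Lemma \ref{lem:flow}, $\ip{\theta(1)}u>0$, and hence $\theta(1)=\tilde u$, with probability
tending to one. The central limit theorem for continuous martingales now proves (i).

(ii) The upper bound follows from \eqref{main}. By sign symmetry,
\[
\Var\ip{\tilde u}x=\sum_{j\ne k}\ip{u_j}x^2\,\E\ip{\tilde u}{u_j}^2+\ip ux^2\Var a .
\]
For small $\eps$ we have $\E\ip{\tilde u}{u_j}^2\gtrsim\ip{Vu_j}{u_j}$, since otherwise some sequence
would contradict (i). As $\Var(a^2)\le4\Var a$, it remains to prove that $\Var(a^2)\gtrsim\delta^2$.

Take $x=u$, and take $T=1$ in Lemma \ref{lem:back}. If $\nu\le w+\Delta$, let $s=0$. In this case
$L\lesssim w+\Delta$, because $-\nu\lesssim w$ and $\Delta\ge1$. So $D\lesssim C$ at time $s$.
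Otherwise let $s=1/2$. Then $L\lesssim\nu\lesssim\bar\ell(s)$, so $D\lesssim C$ at time $s$ with
probability $1-O(\eps^2)$. By \eqref{UQ}, $\log U$ has bounded drift and bounded quadratic variation
on $[0,\rho]$. By Lemmas \ref{lem:back} and \ref{lem:flow}, $\E\pi(s\wedge\rho)\ge\gamma-O(\delta)$.
Combining these facts with Lemma \ref{lem:flow}, we see that with probability at least $\gamma/4$
the matrix $Y=Y(s)$ satisfies
\begin{equation}\label{event}
\ell\le L/2,\quad\tr D\lesssim1,\quad D\lesssim C,\quad U\asymp\delta^2,\quad Q\lesssim\delta^2,
\quad\xi^2\wedge\pi\ge\gamma/4 .
\end{equation}
Fix such a $Y$. Lemma \ref{lem:orth}, for the signal $Y$ and noise variance $1-s$, gives
$\pi_j\lesssim d_j\lesssim\delta$ for $j\ne k$. Thus $\pi-\pi_j\gtrsim1$.

Let $\psi=\ip{\Pi_{1-s}(\cdot)u}u$. The first two terms of the Hermite expansion give
\[
\Var\bigl(a^2\mid Y(s)=Y\bigr)\gtrsim|\nabla\psi(Y)|^2+\|\nabla^2\psi(Y)\|_2^2 .
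\]
By \eqref{tangent}, at $h=0$ the curve $h\mapsto e^{hc_jJ_j}Ye^{hF_j}$ has velocity $Z_j$ and
acceleration of Hilbert--Schmidt norm at most $2c_j^{3/2}$. By \eqref{equiv}, the second derivative
of $\psi$ along this curve is $-2c_j^2(\pi-\pi_j)(\xi^2-\xi_j^2)$, where $\xi_j=\ip{\theta_j}u$.
Hence, for the orthonormal matrices $\hat Z_j=c_j^{-1/2}Z_j$,
\[
c_j|\xi^2-\xi_j^2|\lesssim|\nabla^2\psi[\hat Z_j,\hat Z_j]|+c_j^{1/2}|\nabla\psi| .
\]
Squaring, summing over $j$ and using \eqref{event}, we get, for small $\eps$,
\[
\Var\bigl(a^2\mid Y(s)=Y\bigr)\gtrsim\sum_{j\ne k}c_j^2(\xi^2-\xi_j^2)^2
\ge\xi^4\tr C^2-2\|C\|Q\ge c\delta^2-K\delta^3\gtrsim\delta^2 .
\]
Taking expectations proves (ii).

(iii) Let $m=n$ and $A=\lambda\sqrt n\,(u_1\otimes v_1)$ with $\lambda\in[1,2]$. Then
$\delta\asymp\eps\asymp n^{-1/2}$. If \eqref{main} held with an absolute constant, then $n\Var a$
would be bounded uniformly in $n$ and $\lambda$. Since
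\[
|\partial_\lambda\E a|=\sqrt n\,|\E(aX_{11})|\le\sqrt{n\Var a},
\]
the functions $\lambda\mapsto\E a$ would be uniformly Lipschitz. By Theorem \ref{thm:bias}, they
would converge to $\sqrt{1-\lambda^{-2}}$. This function is not Lipschitz on $[1,2]$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:est}]
Both $\hat c_k^{(\gamma)}$ and $(1+b)^{-1}$ lie in $[1,1/\gamma]$. By Theorem \ref{thm:lin}, it is
therefore enough to show that, with probability at least $1-e^{-t}$,
\[
|\hat c_k^{(\gamma)}-(1+b)^{-1}|\lesssim\delta\sqrt t+\eps^2t .
\]
This is trivial if $\eps\sqrt t\ge c$, so assume the opposite. By Theorem \ref{thm:bias}, it then
suffices to prove that $|\hat c_k-1/\alpha|\lesssim\delta\sqrt t$. The statistic $\hat c_k$ is the
value of $1+\tr C-\nu T_2/(1-T_1)$ at $\tilde A$. At $s=1$ we have $1-\bar T_1=1/\eta\asymp1$, and
\eqref{alphas} gives
\[
1+\bar c-\frac{\nu\bar T_2}{1-\bar T_1}=\frac{\alpha+2wp_2+\nu p_2/\eta}{\eta\alpha}=\frac1\alpha .
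\]
Since $|\nu|\le L$ and $\delta\sqrt t\lesssim c$, we only need to show that $T_1$, $LT_2$ and $\tr C$
at $\tilde A$ are within $O(\delta\sqrt t)$ of their barred values.

With probability at least $1-e^{-t}$, there is $Y$ in the set $\mathcal G$ of Lemma \ref{lem:good}
with $\lambda=\|\tilde A-Y\|\lesssim\sqrt t$. On passing from $Y$ to $\tilde A$, each $\ell_j$ changes
by at most $2\lambda\sqrt{\ell_j}+\lambda^2$. By \eqref{dj}, the relative change in $\ell-\ell_j$ is
at most $3\lambda d_j^{1/2}+2\lambda^2d_j\le4\lambda d_j^{1/2}\le1/2$, provided that $c$ is small.
Hence $T_1$ and $LT_2$ change by $O(\lambda\sum_jd_j^{3/2})=O(\lambda\delta)$. By \eqref{scales},
$\lambda\lesssim\sqrt L$, so $\ell$ changes by $O(\lambda\sqrt L)$. Since
$T_2\sqrt L\lesssim U^{1/2}\lesssim\delta$, the quantity $\tr C=2\ell T_2-T_1$ also changes by
$O(\lambda\delta)$. The definition of $\mathcal G$ now gives the claim.
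\end{proof}

\end{document}
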